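\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shU}{\mathcal{U}}
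\newcommand{\shV}{\mathcal{V}}
\newcommand{\shZ}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\shEnd}{\mathcal{E}nd}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title[Flat bundles and Weil's theorem]{Flat bundles and Weil's theorem in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p$. Let $\shE$ be a vector bundle of rank $r$ on $C$, not necessarily semistable, whose indecomposable summands have degree zero. We prove that, if $p$ is large in terms of $g$ and $r$, then $\shE$ becomes flat in the sense of Gieseker after finitely many degenerations through bundles with connection. Stable bundles and non-semistable bundles of rank two need no degeneration. In general the degenerations cannot be omitted, however large $p$ is.
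\end{abstract}

\maketitle

\section{Introduction}

Let $\ZZ\subseteq R$ be a finitely generated domain, let $C\to\Spec R$ be a smooth projective relative curve of genus $g\geq 2$ and let $\shE$ be a vector bundle on $C$. Starting from a question of Joshi, Brenner and Kaid \cite{BK1,BK2} asked what the Frobenius descents of the reductions of $\shE$ say about the generic bundle $\shE_0$. They proved that $\shE_0$ is semistable if the descents are defined over the residue fields and are very deep compared with the size of these fields. Their proof counts bundles over a finite field.

We study the same question on the geometric fibers. A Frobenius pull-back carries a connection, so the degrees of its direct summands are divisible by $p$. Descent at a dense set of closed points therefore forces all indecomposable summands of $\shE_0$ to have degree zero. This is Weil's criterion \cite{Weil,Atiyah} for the existence of a connection in characteristic zero, and we call such a bundle a \emph{Weil bundle}. Our main result says that, up to a degeneration, even infinitely deep descent forces nothing more.

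The degenerations we allow are isotrivial degenerations which carry a relative connection (Definition \ref{defS}). We call them \emph{$S$-degenerations}, since for a semistable bundle they preserve the $S$-equivalence class. Theorem \ref{main} provides a constant $p_0(g,r)$ such that \emph{on every curve of genus $g$ over an algebraically closed field of characteristic $p\geq p_0(g,r)$, every Weil bundle of rank $r$ becomes flat after finitely many $S$-degenerations.} Many bundles have no non-trivial $S$-degeneration, and these are flat themselves. Examples are the stable bundles, all non-semistable Weil bundles of rank two, and a class of non-semistable bundles in every higher rank. On ordinary curves we obtain Weil's criterion in rank two without any degeneration (Theorem \ref{ranktwo}). On the other hand, there is a Weil bundle over $\QQ$ which has no Frobenius descent for any prime $p\equiv 7 \bmod 8$ (Example \ref{counterexample}).

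Earlier existence results concern special curves, special bundles or general bundles. Gieseker \cite{Gie1} constructed non-semistable flat bundles on Mumford curves. On such curves every semistable bundle of degree zero comes from a representation of the Schottky group, by Faltings \cite{Fal}. Mochizuki \cite{Moc} and Joshi and Pauly \cite{JP} proved the existence of dormant opers, which give a Frobenius descent for the most unstable Weil bundles. Frobenius pull-back is a dominant rational map between moduli spaces of semistable bundles (see \cite{Oss}), and Laszlo and Pauly \cite{LP} proved that it is surjective for genus two, rank two and $p=3$.

The proof rests on a general existence theorem for connections of $p$-curvature zero (Theorem \ref{dormant}). Let $Z$ be a closed quasi-affine subvariety of the moduli space of connections which has half its dimension and consists of irreducible connections. Then almost every reduction of $Z$ contains a connection of $p$-curvature zero. Indeed, the relevant intersection number is a polynomial in $p$, and its leading coefficient is a non-zero multiple of the degree of the limit of $Z$ over the Hitchin base. The main external input is Markman's theorem on tautological classes \cite{Mar}, in the parabolic form proved by Lee and Lee \cite{LL}. The closedness statements that we need are close to a conjecture of Simpson \cite{Sim3}, which is treated in \cite{DS,Hu}; we prove them directly.

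Our descents are defined over the algebraic closures of the residue fields. We do not settle Miyaoka's problem on strongly semistable reductions \cite[Problem 5.4]{Miy}, nor the question in \cite{BK2} whether a semistable bundle of degree zero has a reduction which is flat over a finite field. For recent work on strongly semistable reductions see \cite{Lan}. Our constant $p_0$ is not explicit.

The paper is organized as follows. Section \ref{secS} introduces $S$-degenerations. Section \ref{secT} contains the cohomological computation, which takes place over $\CC$. In Section \ref{secF} we pass to positive characteristic and prove the main theorem. Section \ref{secE} treats rank two and gives the counterexample.

\section{Weil bundles, connections and $S$-degenerations}
\label{secS}

Throughout, $C$ is a smooth connected projective curve of genus $g\geq 2$ over an algebraically closed field $k$, and $\omega$ is its canonical bundle. In positive characteristic $F$ denotes the absolute Frobenius. A bundle $\shE$ is \emph{flat} \cite{Gie2} if there are bundles $\shE=\shF_0,\shF_1,\ldots$ with $\shF_e\cong F^*\shF_{e+1}$ for all $e$. By Cartier descent \cite[Theorem 5.1]{Katz}, the functor $\shG\mapsto(F^*\shG,\nabla^{\can})$ identifies bundles with connections of $p$-curvature zero. A \emph{Weil bundle} is a bundle all of whose indecomposable summands have degree zero.

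We shall use the following standard facts.
\begin{enumerate}
\item[(a)] A direct summand of an $\O_C$-module with a connection has a connection. The degree of a bundle with a connection is zero in $k$. In characteristic zero a bundle has a connection if and only if it is a Weil bundle \cite{Weil,Atiyah}.
\item[(b)] Let $\shF\subset\shE$ be a subbundle, with extension class $c\in\Ext^1(\shE/\shF,\shF)$. Let $\beta:\shF\to(\shE/\shF)\otimes\omega$ be the second fundamental form of a connection on $\shE$. Then $\langle\beta,c\rangle=\pm\deg\shF$ in $k$ under Serre duality. Indeed, local retractions $\shE\to\shF$ induce local connections on $\shF$, and their differences form the cocycle $c\circ\beta$.
\item[(c)] Consecutive Harder--Narasimhan slopes of an indecomposable bundle differ by at most $2g-2$, since otherwise the filtration splits by Serre duality. Hence the slopes of a Weil bundle of rank $r$ have absolute value at most $(r-1)(2g-2)$.
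\end{enumerate}

We write $\shE[t]$ for the pull-back of $\shE$ to $C\times\AA^1$, and we also regard sheaves on $C\times\AA^1$ as $\O_C[t]$-modules. A \emph{lattice} is a locally free subsheaf $\shV\subseteq\shE[t]$ which contains $t^m\shE[t]$ for some $m$. Its \emph{limit} is the bundle $\shV_0=\shV/t\shV$. The quotient $\shQ=\shE[t]/\shV$ is a coherent sheaf on $C$.

\begin{definition}
\label{defS}
An \emph{$S$-degeneration} of a Weil bundle $\shE$ is a lattice $\shV\subseteq\shE[t]$ such that
\begin{enumerate}
\item $\shV$ has a connection relative to $\AA^1$,
\item $\shV_0$ is a Weil bundle and $\deg\shQ=0$.
\end{enumerate}
A Weil bundle $\shE$ is \emph{$S$-closed} if $\shV_0\cong\shE$ for all its $S$-degenerations.
\end{definition}

\begin{lemma}
\label{automatic}
In characteristic zero, condition $(1)$ implies condition $(2)$.
\end{lemma}

\begin{proof}
The limit has a connection, so it is a Weil bundle. Choose $m$ with $t^m\shE[t]\subseteq\shV$ and put $\shB=\shV\cap\bigoplus_{j<m}t^j\shE$. Then $\shV=\shB\oplus t^m\shE[t]$ as an $\O_C$-module. By (a) the bundle $\shB$ has a connection, so $\deg\shB=0$. Hence $\shQ\cong\shE^{\oplus m}/\shB$ has degree zero.
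\end{proof}

The next two lemmas provide $S$-closed bundles.

\begin{lemma}
\label{stableclosed}
If $\shE$ is semistable of degree zero, then the limit of every $S$-degeneration is semistable and $S$-equivalent to $\shE$. In particular, stable bundles of degree zero are $S$-closed.
\end{lemma}

\begin{proof}
The sheaf $\shQ$ is a quotient of degree zero of some $\shE^{\oplus m}$. So it belongs to the abelian category of semistable bundles of degree zero. In this category the kernel and the cokernel of $t:\shQ\to\shQ$ have the same Jordan--H\"older factors. The claim follows from the exact sequence
\[
0\longrightarrow\ker(t|_{\shQ})\longrightarrow\shV_0\longrightarrow\shE\longrightarrow\shQ/t\shQ\longrightarrow0. \qedhere
\]
\end{proof}

We say that a bundle is \emph{of chain type} if its Harder--Narasimhan quotients are line bundles $\shL_1,\ldots,\shL_r$ whose degrees $d_1>\ldots>d_r$ satisfy $d_i-d_{i+2}>2g-2$ for $1\leq i\leq r-2$. Every non-semistable bundle of rank two is of chain type, and so are the bundles underlying opers.

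\begin{lemma}
\label{chainclosed}
Let $\shE$ be a Weil bundle of chain type. Assume that the positive integers $D_i=d_1+\ldots+d_i$, $0<i<r$, are non-zero in $k$. Then $\shE$ is $S$-closed.
\end{lemma}

\begin{proof}
Let $\shE_1\subset\ldots\subset\shE_r=\shE$ be the Harder--Narasimhan filtration, and let $c_i\in\Ext^1(\shL_{i+1},\shL_i)$ be the induced classes. We have $\Ext^1(\shL_j,\shL_i)=0$ for $j\geq i+2$. By induction on $r$, a filtered bundle with quotients $\shL_i$ is therefore determined by the classes $c_i$.

Let $\shV$ be an $S$-degeneration with relative connection $\nabla$. The quotients of the filtration $\shV\cap\shE_i[t]$ have the form $t^{m_i}\shI_i\shL_i[t]$, where $\shI_i$ is an ideal sheaf on $C\times\AA^1$ of finite colength $z_i$. Thus
\begin{equation}
\label{degQ}
0=\deg\shQ=\sum_{i=1}^r(m_id_i+z_i)=\sum_{i=1}^{r-1}(m_i-m_{i+1})D_i+\sum_{i=1}^rz_i.
\end{equation}
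After inverting $t$, we may view $\nabla$ as a family of connections on $\shE$. Since $\Hom(\shL_i,\shL_j\otimes\omega)=0$ for $j\geq i+2$, the second fundamental form of $\shE_i$ reduces to an element
\[
\beta_i\in\Hom(\shL_i,\shL_{i+1}\otimes\omega)\otimes k[t,t^{-1}].
\]
As $\nabla$ preserves $\shV$, the order of $\beta_i$ at $t=0$ is at least $m_{i+1}-m_i$. By (b), $\langle\beta_i,c_i\rangle=\pm D_i$ is a non-zero constant. Hence $m_{i+1}\leq m_i$.

Now \eqref{degQ} shows that all $m_i$ are equal and all $z_i$ vanish. So $t^{-m_1}\shV$ is a filtered bundle with quotients $\shL_i[t]$. Its classes in $\Ext^1(\shL_{i+1},\shL_i)\otimes k[t]$ equal $c_i$, because this holds after inverting $t$. It follows that $\shV_0\cong\shE$.
\end{proof}

\begin{lemma}
\label{terminate}
In characteristic zero, finitely many $S$-degenerations transform any Weil bundle into a direct sum of indecomposable $S$-closed bundles.
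\end{lemma}

\begin{proof}
By (c), the Weil bundles of rank $r$ correspond to orbits of a general linear group on a single Quot scheme. The limit of an $S$-degeneration of $\shE$ lies in the closure of the orbit of $\shE$. If it is not isomorphic to $\shE$, its orbit has smaller dimension. So we reach an $S$-closed bundle after finitely many steps. Its summands are $S$-closed by the Krull--Schmidt theorem, since we may degenerate one summand and keep the others constant.
\end{proof}

In characteristic zero, let $M_{\dR}$ be the quasi-projective moduli space of connections of rank $r$ on $C$ \cite{Sim1}. The irreducible connections form a smooth open subset $M^s_{\dR}$ of dimension $2n$, where
\[
n=r^2(g-1)+1.
\]

\begin{proposition}
\label{leaf}
In characteristic zero, let $\shE$ be an indecomposable $S$-closed bundle of rank $r$, and let $W$ be the affine space of connections on $\shE$. Then all members of $W$ are irreducible, and the image $Z$ of $W$ in $M_{\dR}$ is closed, quasi-affine and of dimension $n$.
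\end{proposition}

\begin{proof}
Suppose that a connection preserves a non-zero proper subbundle $\shF$. Then $\shF[t]+t\shE[t]$ is an $S$-degeneration with the decomposable limit $\shF\oplus\shE/\shF$, which is impossible.

Let $z$ be a point in the closure of $Z$. Choose a $k((t))$-point of $W$ whose image in $M_{\dR}$ specializes to $z$. The space $M_{\dR}$ is a GIT quotient. So, after extracting a root of $t$, this point extends to a family of connections $\widehat{\shV}$ over $k[[t]]$ whose special member maps to $z$. Multiplying by a power of $t$, we may assume that $\widehat{\shV}$ is the completion of a lattice $\shV\subseteq\shE[t]$. The obstruction to a relative connection on $\shV$ lies in the finite $k[t]$-module $H^1(C\times\AA^1,\shEnd(\shV)\otimes\omega)$. It vanishes after completion at $t$ and after inverting $t$, so it is zero. By Lemma \ref{automatic}, $\shV$ is an $S$-degeneration. Hence $\shV_0\cong\shE$ and $z\in Z$.

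The bundles isomorphic to $\shE$ form a locally closed substack of the stack of bundles. Its preimage in the stack of connections is $[W/\Aut\shE]$. The group $U=\Aut(\shE)/\GG_m$ is unipotent, because $\shE$ is indecomposable, and it acts freely on $W$. Therefore $W\to Z$ is a $U$-torsor, and
\[
\dim Z=h^1(\shEnd(\shE))-h^0(\shEnd(\shE))+1=n.
\]
As $U$ and $W$ are affine spaces, every $U$-linearized line bundle on $W$ is trivial. So $\Pic Z=0$. Since $Z$ is quasi-projective, $\O_Z$ is ample, and $Z$ is quasi-affine.
\end{proof}

\section{Tautological classes on moduli of connections}
\label{secT}

In this section $k=\CC$ and $r\geq2$, and cohomology has rational coefficients. We fix a point $x\in C$ and a symplectic basis $e_1,\ldots,e_{2g}$ of $H^1(C)$.

Let $M$ be the moduli space of semistable bundles of rank $r$ and degree zero, which has dimension $n$. Let $\lambda:M_{\Hod}\to\AA^1$ be the moduli space of semistable $\lambda$-connections \cite{Sim2}. Its fiber over $0$ is the Higgs moduli space $M_{\Dol}$, and the complement of this fiber is $\GG_m\times M_{\dR}$. A superscript $s$ denotes the stable locus. The map $\lambda$ is smooth on $M_{\Hod}^s$. Every orbit of the scaling action on $M_{\Hod}$ has a limit as the scalar tends to zero \cite{Sim2,Sim3}. The Hitchin map
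\[
h:M_{\Dol}\longrightarrow B=\bigoplus_{i=1}^rH^0(C,\omega^i)\cong\AA^n
\]
is proper \cite{Sim1}. Its general fiber $A$ lies in $M^s_{\Dol}$ and is a component of the Picard scheme of a smooth spectral curve \cite{BNR}.

Since $M$ and $M_{\dR}$ may be singular, we add a flag at $x$. A \emph{flagged $\lambda$-connection} consists of a bundle $\shV$ of rank $r$ and degree zero, a complete flag $V_1\subset\ldots\subset V_r=\shV_x$, and a $\lambda$-connection with a logarithmic pole at $x$ whose residue maps $V_i$ into $V_{i-1}$. We call it \emph{stable} if every invariant subbundle $0\neq\shF\subsetneq\shV$ satisfies
\begin{equation}
\label{stability}
\deg\shF<0,\qquad\text{or}\qquad\deg\shF=0\ \text{ and }\ V_1\not\subset\shF_x.
\end{equation}
This is parabolic stability for generic small weights, where the weight of $V_1$ is much larger than the others. Put
\[
N=n+\tbinom r2.
\]
Let $Y$ be the moduli space of flagged bundles which satisfy \eqref{stability} for all subbundles $0\neq\shF\subsetneq\shV$. It is smooth and projective of dimension $N$. The forgetful map $q:Y\to M$ is a flag bundle over $M^s$. Both flagged moduli problems are fine, because trivializing $V_1$ removes the scalar automorphisms.

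We quote the following results.

\begin{theorem}
\label{quoted}
The stable flagged $\lambda$-connections have a quasi-projective moduli space $\shM_{\Hod}$ with the following properties.
\begin{enumerate}
\item It is smooth over $\AA^1$ of relative dimension $2N$, and the restriction from its cohomology to that of any fiber is an isomorphism.
\item The cohomology ring of the fiber over $0$ is generated by the K\"unneth components of the Chern classes of a universal bundle and by the first Chern classes of the quotients of the universal flag.
\end{enumerate}
\end{theorem}

For the construction and smoothness see \cite{Alf,IS}. The scaling action is semiprojective (see \cite{Roy}): limits exist by Langton's argument, and the fixed locus is closed in the projective nilpotent cone. The statement on restriction is then \cite[Corollary 1.3.3]{HRV}. Part (2) is the result of \cite{LL} for strongly parabolic Higgs bundles with full flags. We write $\shM$ for the fiber of $\shM_{\Hod}$ over $1$.

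Let $\shU$ be a family of bundles of rank $r$ and degree zero on $C$. We write the component of degree $2j$ of $\ch(\shU)\exp(-c_1(\shU_x)/r)$ as
\begin{equation}
\label{kuenneth}
1\otimes a_j+\sum_{i=1}^{2g}e_i\otimes b_{j,i}+[x]\otimes f_j.
\end{equation}
Here $a_1=f_1=0$. In the presence of a flag we put $\xi_i=c_1(V_i/V_{i-1})-c_1(\shU_x)/r$, so that $a_j=\sum_i\xi_i^j/j!$. None of these classes changes when $\shU$ is twisted by a line bundle from the base. The classes $a_j,b_{j,i},f_j$ are also defined on $M^s$ and $M^s_{\Hod}$. Indeed, the bundle $\shU^{\otimes r}\otimes\det(\shU_x)^{-1}$ descends, and we can take the $r$th root of its Chern character.

Let $T$ be the free graded-commutative algebra on the symbols $a_j,f_j$ ($2\leq j\leq r$) and $b_{j,i}$ ($1\leq j\leq r$). Besides the cohomological degree we give it a second grading, the \emph{level}:
\[
\begin{array}{c|ccc}
&a_j&b_{j,i}&f_j\\ \hline
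\text{degree}&2j&2j-1&2j-2\\
\text{level}&0&1&2
\end{array}
\]
We call a polynomial in $f_2$ and the $b_{1,i}$ \emph{basic}. The level of a monomial is at most its degree, with equality exactly for basic monomials. Level and degree have the same parity.

Basic classes on $Y$ come from $M$. The $b_{1,i}$ come from the Jacobian $J$ of $C$ via the determinant. By Grothendieck--Riemann--Roch, $-f_2$ is the class of the theta line bundle, which is ample on $M$ \cite{DN}.

Put $\rho=(r-1,\ldots,1,0)$. The monomials $\xi^\nu$ with $0\leq\nu_i\leq\rho_i$ form a basis of the polynomial ring over the ring of symmetric polynomials. Only $\xi^\rho$ has total exponent $\binom r2$, and its integral over the flag variety is $\pm1$. We apply Theorem \ref{quoted} to the universal bundle with trivial $V_1$. It shows that every class on $\shM$ has the form $\sum_\nu\xi^\nu R_\nu$ with $R_\nu\in T$.

\smallskip

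For the rest of this section we fix an irreducible quasi-affine subvariety $Z\subseteq M^s_{\dR}$ of dimension $n$ which is closed in $M_{\dR}$. Let $\Phi\subseteq\shM$ be the locus where the residue vanishes and the connection belongs to $Z$. It is closed in $\shM$. It is a flag bundle over $Z$, so it has dimension $N$. We choose an expression
\begin{equation}
\label{expression}
[\Phi]=\sum_\nu\sum_m\xi^\nu R_{\nu,m}\quad\text{in }H^{2N}(\shM),
\end{equation}
where $R_{\nu,m}\in T$ has degree $2(N-|\nu|)$ and level $2m$. The element $Q=R_{\rho,n}$ is basic of degree $2n$. Our aim is to show that the polynomial
\begin{equation}
\label{polynomial}
P(u)=\sum_mu^m\sum_\nu\int_Y\xi^\nu R_{\nu,m}\ \in\QQ[u]
\end{equation}
is not zero.

\begin{lemma}
\label{dominant}
Let $\shZ$ be the closure of $\GG_m\times Z$ in $M_{\Hod}$, and let $\Lambda$ be its scheme-theoretic fiber over $\lambda=0$. Then $h(\Lambda)=B$.
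\end{lemma}

\begin{proof}
The scaling action defines a grading on $\Gamma=H^0(\shZ,\O_{\shZ})$ in which $\lambda$ has degree one. There are no non-zero functions of negative degree, since all orbits have limits. The ring $\Gamma/\lambda\Gamma$ embeds into $H^0(\Lambda,\O_\Lambda)$. As $h$ is proper, this is a finite graded module over the positively graded ring $\CC[B]$, with support $h(\Lambda)$. Hence
\[
\dim\Gamma_m=\sum_{j=0}^m\dim(\Gamma/\lambda\Gamma)_j=O(m^{\dim h(\Lambda)}).
\]
The quasi-affine variety $Z$ has algebraically independent regular functions $u_1,\ldots,u_n$. For large $e$ the functions $\lambda^e,\lambda^eu_1,\ldots,\lambda^eu_n$ extend to elements of $\Gamma_e$. So $\dim\Gamma_{em}\geq\binom{m+n}{n}$ for all $m$, and therefore $\dim h(\Lambda)=n$.
\end{proof}

\begin{lemma}
\label{onfiber}
We have $\int_AQ\neq0$.
\end{lemma}

\begin{proof}
Let $X\subset\shM$ be the locally closed locus of irreducible connections with residue zero. It is a flag bundle $\pi:X\to M^s_{\dR}$, so it is smooth of codimension $\binom r2$ in $\shM$. It is cut out by the residue, which is a section of the bundle $\mathfrak n$ of endomorphisms mapping $V_i$ into $V_{i-1}$. This bundle has rank $\binom r2$, so it is the normal bundle of $X$. The self-intersection formula gives
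\[
[\Phi]|_X=c_{\mathrm{top}}(\mathfrak n)\cdot\pi^*[Z].
\]
On a fiber of $\pi$ the bundle $\mathfrak n$ is the cotangent bundle, whose top Chern number is $\pm r!$. Put $R_\rho=\sum_mR_{\rho,m}$. Restricting \eqref{expression} to $X$ and applying $\pi_*$, we obtain $R_\rho=\varepsilon r!\,[Z]$ on $M^s_{\dR}$, with $\varepsilon=\pm1$.

The class $R_\rho-\varepsilon r!\,[\shZ]$ on $M^s_{\Hod}$ thus vanishes outside the smooth divisor $M^s_{\Dol}$. So it is a Gysin image from this divisor. The normal bundle of the divisor is trivial, so the class restricts to zero on it. This means that $R_\rho=\varepsilon r!\,[\Lambda]$ on $M^s_{\Dol}$. The number $\int_A[\Lambda]$ is the generic degree of $\Lambda$ over $B$, and it is positive by Lemma \ref{dominant}. Hence $\int_AR_\rho\neq0$.

Let $\Sigma$ be the spectral curve belonging to $A$. A universal bundle on $C\times A$ is the direct image of a Poincar\'e bundle on $\Sigma\times A$. We normalize the latter so that its first Chern class is $d[\mathrm{pt}]+\eta$ with $\eta\in H^1(\Sigma)\otimes H^1(A)$. Its Chern character is $1+d[\mathrm{pt}]+\eta+\eta^2/2$. By Grothendieck--Riemann--Roch, all generators of $T$ other than $f_2$ and the $b_{1,i}$ vanish on $A$. Therefore $\int_AQ=\int_AR_\rho\neq0$.
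\end{proof}

\begin{lemma}
\label{onbundles}
We have $\int_Y\xi^\rho Q\neq0$.
\end{lemma}

\begin{proof}
Let $Y^0$, $A^0$ and $M^0$ be the loci with trivial determinant. The tensor product maps $J\times Y^0\to Y$ and $J\times A^0\to A$ are base changes of multiplication by $r$ on $J$. So they are \'etale of degree $r^{2g}$.

Let $\shP$ be the Poincar\'e bundle on $C\times J$, trivialized at $x$. Write $c_1(\shP)=\sum_ie_i\otimes\eta_i$ and $c_1(\shP)^2/2=[x]\otimes\vartheta$. The classes $b_{1,i}$ vanish on $Y^0$ and $A^0$. So under both maps $b_{1,i}$ pulls back to $r\eta_i\otimes1$, and $f_2$ pulls back to $r\vartheta\otimes1+1\otimes f_2$. Under the first map $\xi_i$ pulls back to $1\otimes\xi_i$. Integrating over $J$ gives a number $c(Q)$, the same in both cases, such that
\[
\int_AQ=c(Q)\int_{A^0}f_2^{\,n-g},\qquad
\int_Y\xi^\rho Q=c(Q)\int_{Y^0}\xi^\rho f_2^{\,n-g}.
\]
By Lemma \ref{onfiber}, $c(Q)\neq0$. The last integral equals $\pm\int_{M^0}f_2^{\,n-g}$, which is non-zero because $-f_2$ is ample.
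\end{proof}

The next lemma shows that the strictly semistable bundles do not affect the leading term of $P$.

\begin{lemma}
\label{lowerorder}
Let $\nu\neq\rho$, and let $R\in T$ be a monomial of degree $2(N-|\nu|)$ and level at least $2n$. Then $\int_Y\xi^\nu R=0$.
\end{lemma}

\begin{proof}
Condition \eqref{stability} involves only $V_1$. So $Y$ is a flag bundle of relative dimension $\binom{r-1}2$ over the moduli space of stable pairs $(\shV,V_1)$, and $R$ comes from that space. The integral thus vanishes if $|\nu|<\binom{r-1}2$. We may therefore assume that $\deg R\leq2(n+r-1)$.

Write $R=R'R''$, where $R'$ is the product of the basic factors. The level of every other generator is at most half its degree. Hence
\[
2n\leq\deg R'+\tfrac12\deg R''\leq\tfrac12\deg R'+n+r-1,
\]
so $\deg R'\geq2(n-r+1)$. If $r=2$, then even $\deg R'>2(n-1)$. For in that case either $R''=1$, or the first inequality is strict, as $f_3$ is not a generator. On the other hand
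\[
\dim(M\setminus M^s)\leq\max_{0<j<r}\bigl((j^2+(r-j)^2)(g-1)+2\bigr)\leq n-2r+3.
\]
So in all cases $\deg R'>2\dim(M\setminus M^s)$.

Therefore $R'$, as a class on $M$, lifts to the compactly supported cohomology of $M^s$. We can then compute the integral over $q^{-1}(M^s)$. There $R''$ comes from $M^s$, and $q_*\xi^\nu=0$ because $|\nu|<\binom r2$. The projection formula gives the claim.
\end{proof}

\begin{proposition}
\label{nonzero}
The polynomial $P$ has degree exactly $n$.
\end{proposition}

\begin{proof}
We have $R_{\rho,m}=0$ for $m>n$. By Lemma \ref{lowerorder}, the coefficient of $u^m$ vanishes for $m>n$ and equals $\int_Y\xi^\rho Q$ for $m=n$. Now apply Lemma \ref{onbundles}.
\end{proof}

\begin{lemma}
\label{invariance}
For $R\in T$, the number $\int_Y\xi^\nu R$ does not depend on the symplectic basis used in \eqref{kuenneth}. This also holds for bases with coefficients in an extension field of $\QQ$.
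\end{lemma}

\begin{proof}
Over a family of pointed curves, the spaces $Y$ form a smooth projective family with a universal flagged bundle. The number is therefore invariant under the monodromy group, which is $\Sp_{2g}(\ZZ)$ for the universal family. It depends polynomially on the basis, and $\Sp_{2g}(\ZZ)$ is Zariski dense in $\Sp_{2g}$.
\end{proof}

\section{Frobenius descent in large characteristic}
\label{secF}

Finitely many objects over an algebraically closed field $K$ of characteristic zero have a model over $S=\Spec R$, where $R\subset K$ is a finitely generated ring. We say that \emph{almost all reductions} have a certain property if, after shrinking $S$, the property holds at every geometric point of $S$ of positive characteristic. By Chevalley's theorem this does not depend on the model, and it is not affected by enlarging $K$.

\begin{theorem}
\label{dormant}
Let $C$ be a curve of genus $g\geq2$ over $K$. Let $W$ be an irreducible variety parameterizing a family of irreducible connections of rank $r\geq2$ on $C$. Assume that the image $Z$ of $W$ in $M_{\dR}$ is closed, quasi-affine and of dimension $n$. Then almost all reductions of the family have a member of the form $(F^*\shG,\nabla^{\can})$, with $\shG$ stable of degree zero.
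\end{theorem}

\begin{proof}
By the Lefschetz principle we may assume that $K=\CC$. We use the notation of Section \ref{secT} and choose a model of $C$, $x$, $W$ and the family over $S$.

In every characteristic, consecutive Harder--Narasimhan slopes of the bundle underlying a stable flagged connection differ by at most $2g-1$. So the two flagged moduli problems are of finite type over $S$. After enlarging $R$ we can arrange the following.
\begin{enumerate}
\item[(i)] The moduli problems are represented by a smooth quasi-projective scheme $\shM_S$ and a smooth projective scheme $Y_S$. Moreover, $\shM_S$ is the complement of a relative normal crossings divisor in a smooth projective $S$-scheme.
\item[(ii)] All members of the family over $W_S$ are stable connections. The flag bundle of the family maps onto an $S$-flat closed subscheme $\Phi_S\subset\shM_S$ which extends $\Phi$.
\item[(iii)] The prime $2$ and all primes which are roots of $P$ are invertible in $R$. There are finitely many of these by Proposition \ref{nonzero}.
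\end{enumerate}

Let $s:\Spec k\to S$ be a geometric point of characteristic $p>0$, and let $s'$ be its composite with the Frobenius of $k$. The relative Frobenius is a $k$-morphism $\varphi:C_s\to C_{s'}$ of degree $p$ which maps $x_s$ to $x_{s'}$. By Cartier descent, pulling back along $\varphi$ and taking the canonical connection preserves \eqref{stability}. This defines a morphism
\[
\iota:Y_{s'}\longrightarrow\shM_s .
\]
We claim that
\begin{equation}
\label{count}
\int_{Y_{s'}}\iota^*[\Phi_s]=P(p).
\end{equation}

We use \'etale cohomology with coefficients in $\overline{\QQ}_2$. By (i), specialization identifies the cohomology of $C_s$ and $\shM_s$ with that of $C$ and $\shM$. We use it to transport the basis $(e_i)$ and the trivialization of the Tate twist. Specialization respects Chern characters, and hence also the class $[\Phi]=\ch_N(\O_\Phi)$. So \eqref{expression} holds on $\shM_s$.

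The map $\varphi^*:H^1(C_{s'})\to H^1(C_s)$ is bijective and multiplies the intersection form by $p$. The classes $e_i'$ defined by $\varphi^*e_i'=\sqrt p\,e_i$ therefore form a symplectic basis. Let primes denote the tautological classes on $Y_{s'}$ for this basis. The pull-back of the universal bundle under $\iota$ is the pull-back under $\varphi$ of the universal bundle of $Y_{s'}$. Since $\varphi^*[x_{s'}]=p[x_s]$, formula \eqref{kuenneth} gives
\[
\iota^*\xi_i=\xi_i',\qquad\iota^*a_j=a_j',\qquad\iota^*b_{j,i}=\sqrt p\,b_{j,i}',\qquad\iota^*f_j=pf_j'.
\]
Thus $\iota^*(\xi^\nu R_{\nu,m})=p^m\,\xi'^{\nu}R_{\nu,m}'$.

By smooth proper base change and Lemma \ref{invariance}, the integral of $\xi'^{\nu}R'_{\nu,m}$ over $Y_{s'}$ equals $\int_Y\xi^\nu R_{\nu,m}$. The trivialization of the Tate twist does not matter here. Changing it by a factor $v$, and rescaling the basis accordingly, multiplies a tautological class of degree $j$ by $v^{j/2}$ and the trace map by $v^{-N}$. This proves \eqref{count}.

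By (iii) we have $P(p)\neq0$, so the image of $\iota$ meets $\Phi_s$. By (ii), some member of $W_s$ has $p$-curvature zero. It has the form $(F^*\shG,\nabla^{\can})$, and $\shG$ is stable because this connection is stable.
\end{proof}

\begin{corollary}
\label{onestep}
Let $\shE$ be an $S$-closed Weil bundle in characteristic zero. Then almost all reductions of $\shE$ have the form $\bigoplus_iF^*\shG_i$ with stable bundles $\shG_i$ of degree zero.
\end{corollary}

\begin{proof}
The summands of $\shE$ are $S$-closed, as in the proof of Lemma \ref{terminate}. So we may assume that $\shE$ is indecomposable. In rank one the claim holds because $\Pic^0$ is divisible. In higher rank it follows from Proposition \ref{leaf} and Theorem \ref{dormant}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{main}
For $g\geq2$ and $r\geq1$ there is a constant $p_0(g,r)$ with the following property. Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p\geq p_0(g,r)$, and let $\shE$ be a Weil bundle of rank at most $r$ on $C$.
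\begin{enumerate}
\item Finitely many $S$-degenerations transform $\shE$ into a flat bundle.
\item If $\shE$ is $S$-closed, then $\shE$ is flat. This applies if $\shE$ is stable or of chain type, and in particular if $\shE$ has rank two and is not semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the following statement holds outside finitely many characteristics.
\begin{enumerate}
\item[$(*)$] If $\shE$ is a Weil bundle of rank at most $r$, then finitely many $S$-degenerations transform it into a bundle $\bigoplus_iF^*\shG_i$, with all $\shG_i$ stable of degree zero.
\end{enumerate}
By (c), all pairs $(C,\shE)$ in question are geometric fibers of one family over a scheme $H$ of finite type over $\ZZ$. One obtains $H$ from Quot schemes over the Hilbert scheme of tricanonical curves. Let $H'\subseteq H$ be an integral closed subscheme. If $H'$ does not dominate $\Spec\ZZ$, it lies over a single prime, which we exclude. By Noetherian induction it suffices to prove $(*)$ over a dense open subset of every other $H'$.

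Let $\shE$ be the bundle at the geometric generic point of such an $H'$. If it has a summand of non-zero degree, then so do almost all its reductions, and there is nothing to prove. Otherwise Lemma \ref{terminate} gives a chain of $S$-degenerations from $\shE$ to a direct sum of $S$-closed bundles. The lattices, their connections and the equalities $\deg\shQ=0$ spread out over a model. The limits remain Weil bundles in almost all reductions. Indeed, the endomorphism algebra of an indecomposable summand is the sum of the scalars and a nilpotent ideal, and its formation commutes with base change over a dense open set. So almost all reductions of the chain consist of $S$-degenerations. Corollary \ref{onestep} now gives $(*)$.

Choose $p_0$ larger than the excluded primes and larger than $r^2(2g-2)$, and let $p\geq p_0$. A stable bundle $\shG$ of degree zero and rank at most $r$ is $S$-closed by Lemma \ref{stableclosed}, and it is indecomposable. So $(*)$ gives $\shG\cong F^*\shG'$, where $\shG'$ is again stable of degree zero. Repeating this step shows that $\shG$ is flat. Direct sums and Frobenius pull-backs of flat bundles are flat, so $(*)$ implies (1).

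The first claim of (2) follows from (1). The remaining claims follow from Lemmas \ref{stableclosed} and \ref{chainclosed}, since $0<D_i<p$ by (c).
\end{proof}

In the arithmetic situation of the introduction this reads as follows.

\begin{corollary}
\label{arithmetic}
Let $\ZZ\subseteq R$ be a finitely generated domain, let $C\to\Spec R$ be a smooth projective relative curve of genus $g\geq2$, and let $\shE$ be a vector bundle on $C$. Let $\shE_0$ be its restriction to the geometric generic fiber. Consider the following conditions.
\begin{enumerate}
\item $\shE$ is flat on the geometric fibers over all closed points of a dense open subset of $\Spec R$.
\item $\shE$ is a Frobenius pull-back on the geometric fibers over a dense set of closed points.
\item $\shE_0$ has a connection.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\shE_0$ is an $S$-closed Weil bundle, then $(1)$ holds. In particular, the three conditions are equivalent if $\shE_0$ is stable or of chain type.
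\end{corollary}

\begin{proof}
The first implication is clear. If $\shE_0$ has a summand of degree $d\neq0$, then so do almost all its reductions. By (a) these have no connection when $p\nmid d$. This proves $(2)\Rightarrow(3)$.

If $\shE_0$ is $S$-closed, then almost all its reductions are sums of Frobenius pull-backs of stable bundles of degree zero, by Corollary \ref{onestep}. These are flat by Theorem \ref{main}. The last claim follows from Lemmas \ref{stableclosed} and \ref{chainclosed}.
\end{proof}

\begin{remark}
Thus every indecomposable non-semistable bundle of rank two and degree zero has infinitely deep Frobenius descent in almost all geometric reductions. By \cite{BK2}, a bundle with infinite Frobenius descent over a finite field is strongly semistable. So at a fixed closed point the fields of definition of these descents must grow with the depth.
\end{remark}

\section{Rank two and a counterexample}
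\label{secE}

In rank two, Theorem \ref{main} leaves only the non-split extensions of line bundles of degree zero. Their behavior depends on the $p$-rank of the curve. The following lemma says that on an ordinary curve Raynaud's theta divisor \cite{Ray} contains no fiber of the Verschiebung. It is closely related to the Dirac property of this divisor studied by Tong \cite{Tong}. We include a direct proof.

\begin{lemma}
\label{ordinary}
Let $C$ be an ordinary curve in characteristic $p>0$ and let $\shL\in\Pic^0(C)$. Then there is a line bundle $\shN$ with $F^*\shN\cong\shL$ such that $F^*:H^1(C,\shN)\to H^1(C,\shL)$ is bijective.
\end{lemma}

\begin{proof}
For $\shL\cong\O_C$ take $\shN=\O_C$. Otherwise both spaces have dimension $g-1$ for every choice of $\shN$. The Serre dual of $F^*$ is the Cartier operator on $H^0(C,\shL^{-1}\otimes\omega)$. Its kernel consists of the forms which are locally exact for the canonical connection on $\shL^{-1}=F^*\shN^{-1}$. So we need a connection of $p$-curvature zero on $\shL^{-1}$ for which no non-zero global form is locally exact.

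Fix one connection $\nabla$ of $p$-curvature zero on $\shL^{-1}$. As $C$ is ordinary, $H^0(C,\omega)$ has a basis $\eta_1,\ldots,\eta_g$ of logarithmic forms. For $z\in k^g$ put $\eta_z=\sum_jz_j\eta_j$ and $\nabla^z=\nabla+\eta_z$. The connection $\nabla^z$ has $p$-curvature zero for all $z\in\FF_p^g$.

Choose general points $y_1,\ldots,y_g$ with local coordinates $u_i$ and local trivializations of $\shL$, and put $\partial_i=d/du_i$. The linear forms $\ell_i(z)=\eta_z(\partial_i)(y_i)$ are independent. The space $H^0(C,\shL^{-1}\otimes\omega)$ has a basis $\alpha_1,\ldots,\alpha_{g-1}$ with $\alpha_j(\partial_i)(y_i)=\delta_{ij}$ for $i,j<g$. The polynomial
\[
D(z)=\det\Bigl(\bigl((\nabla^z_{\partial_i})^{p-1}\alpha_j(\partial_i)\bigr)(y_i)\Bigr)_{i,j<g}
\]
has leading form $(\ell_1\cdots\ell_{g-1})^{p-1}$.

The sum over $\FF_p^g$ of a polynomial of degree at most $g(p-1)$ is $(-1)^g$ times its coefficient of $(z_1\cdots z_g)^{p-1}$. For $D\ell_g^{p-1}$ this coefficient is non-zero, because
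\[
(\ell_1\cdots\ell_g)^{p-1}\notin(\ell_1^p,\ldots,\ell_g^p)=(z_1^p,\ldots,z_g^p).
\]
So $D(z)\neq0$ for some $z\in\FF_p^g$. If $\alpha$ is locally exact for $\nabla^z$, then $(\nabla^z_{\partial_i})^{p-1}\alpha(\partial_i)=0$ for all $i$, since $(\nabla^z_{\partial_i})^p=0$. Hence $\alpha=0$.
\end{proof}

\begin{theorem}
\label{ranktwo}
Let $C$ be an ordinary curve of genus $g\geq2$ in characteristic $p\geq p_0(g,2)$. Let $\shE$ be a bundle of rank two and degree zero with $\mu_{\max}(\shE)<p$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\shE$ is flat.
\item $\shE$ is a Frobenius pull-back.
\item $\shE$ has a connection.
\item $\shE$ is a Weil bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. The implication $(3)\Rightarrow(4)$ follows from (a) and the bound on $\mu_{\max}(\shE)$.

For $(4)\Rightarrow(1)$ we may assume, by Theorem \ref{main}, that $\shE$ is an extension of $\shL_2$ by $\shL_1$ with $\shL_1,\shL_2\in\Pic^0(C)$. Choose $\shN_2$ with $F^*\shN_2\cong\shL_2$, and choose $\shN$ for $\shL=\shL_1\otimes\shL_2^{-1}$ as in Lemma \ref{ordinary}. Then $\shE$ is the Frobenius pull-back of an extension of $\shN_2$ by $\shN_2\otimes\shN$. This is again an extension of line bundles of degree zero, so the step can be repeated.
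\end{proof}

The bound on $\mu_{\max}$ is needed for $(3)\Rightarrow(4)$. A high Frobenius pull-back of a non-semistable flat bundle of rank two is flat and splits into line bundles of non-zero degree.

Finally we show that the degenerations in Theorem \ref{main} cannot be omitted, and that Theorem \ref{ranktwo} does not hold for all curves.

\begin{example}
\label{counterexample}
Let $C$ be the smooth relative curve of genus two over $\ZZ[1/2]$ given by $y^2=x^5-x$. Adjoining $\sqrt x$ defines an \'etale double cover $\pi:\widetilde C\to C$. Write $\pi_*\O_{\widetilde C}=\O_C\oplus\shL$. On every fiber $\shL$ has order two and $h^1(\shL)=1$. A generator $c$ of $H^1(C,\shL)$ defines an extension
\[
0\longrightarrow\shL\longrightarrow\shE\longrightarrow\O_C\longrightarrow0.
\]
On every geometric fiber $\shE$ is semistable of degree zero, and hence a Weil bundle. Moreover $h^0(\shE)=0$, because the extension does not split. We claim that $\shE$ is not a Frobenius pull-back over $\overline{\FF}_p$ if $p\equiv7\bmod8$.

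The Hasse--Witt matrix of $C$ consists of the coefficients of $x^{ip-j}$, $i,j\in\{1,2\}$, in $(x^5-x)^{(p-1)/2}$. All exponents occurring in this polynomial are congruent to $3$ modulo $4$, and none of the numbers $ip-j$ is. So $C$ has $p$-rank zero, and $F^*$ is injective on $\Pic(C)$.

The curve $\widetilde C$ is a biquadratic cover of the $x$-line. Its intermediate covers are $C$, a rational curve, and the elliptic curve $D$ given by $v^2=x^4-1$. Hence $H^1(C,\shL)\cong H^1(D,\O_D)$, compatibly with Frobenius. Since $4\nmid p-1$, the coefficient of $x^{p-1}$ in $(x^4-1)^{(p-1)/2}$ is zero. So $F^*$ vanishes on $H^1(C,\shL)$.

Suppose that $\shE\cong F^*\shG$. Let $\beta\in H^0(C,\shL^{-1}\otimes\omega)$ be the second fundamental form of $\shL$ for $\nabla^{\can}$. By (b) we have $\langle\beta,c\rangle=0$. Both spaces are one-dimensional and $c\neq0$, so $\beta=0$. By Cartier descent and the injectivity on $\Pic(C)$, the bundle $\shG$ is an extension of $\O_C$ by $\shL$. Its Frobenius pull-back splits, which contradicts $h^0(\shE)=0$.

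The lattice $\shL[t]+t\shE[t]$ is an $S$-degeneration of $\shE$. Its limit $\shL\oplus\O_C$ is flat, in accordance with Theorem \ref{main}.
\end{example}

\begin{remark}
All connections on the bundle of Example \ref{counterexample} are reducible. We do not know whether every bundle with an irreducible connection in characteristic zero is flat in almost all geometric reductions. Corollary \ref{arithmetic} proves this for $S$-closed bundles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alf} D. Alfaya, \emph{Moduli space of parabolic $\Lambda$-modules over a curve}, arXiv:1710.02080.

\bibitem{Atiyah} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).

\bibitem{BK1} H. Brenner and A. Kaid, \emph{A remark on Frobenius descent for vector bundles}, Math. Z. \textbf{259} (2008).

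\bibitem{BK2} H. Brenner and A. Kaid, \emph{On deep Frobenius descent and flat bundles}, arXiv:0712.1794.

\bibitem{DS} P. Dimakis and S. Schulz, \emph{On a conjecture of Simpson}, arXiv:2410.12945.

\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989).

\bibitem{Fal} G. Faltings, \emph{Semistable vector bundles on Mumford curves}, Invent. Math. \textbf{74} (1983).

\bibitem{Gie1} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973).

\bibitem{Gie2} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975).

\bibitem{HRV} T. Hausel and F. Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015).

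\bibitem{Hu} T. Hu, \emph{Simpson's closedness conjecture in arbitrary rank}, arXiv:2610.03542.

\bibitem{IS} M. Inaba and M.-H. Saito, \emph{Moduli of regular singular parabolic connections of spectral type on smooth projective curves}, arXiv:1611.01625.

\bibitem{JP} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015).

\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem{Lan} A. Langer, \emph{Stability of vector bundles and reduction mod $p$}, arXiv:2610.14276.

\bibitem{LP} Y. Laszlo and C. Pauly, \emph{The Frobenius map, rank $2$ vector bundles and Kummer's quartic surface in characteristic $2$ and $3$}, Adv. Math. \textbf{185} (2004).

\bibitem{LL} J. C. Lee and S. Lee, \emph{Generators for the cohomology of the moduli space of irregular parabolic Higgs bundles}, arXiv:2402.05380.

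\bibitem{Mar} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem{Miy} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem{Moc} S. Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics \textbf{11}, 1999.

\bibitem{Oss} B. Osserman, \emph{The generalized Verschiebung map for curves of genus $2$}, Math. Ann. \textbf{336} (2006).

\bibitem{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem{Roy} S. Roy, \emph{On motives of parabolic Higgs bundles and parabolic connections}, arXiv:2309.06967.

\bibitem{Sim1} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES \textbf{79}, \textbf{80} (1994).

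\bibitem{Sim2} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997).

\bibitem{Sim3} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, arXiv:0812.3472.

\bibitem{Tong} J. Tong, \emph{Diviseur th\^eta et formes diff\'erentielles}, Math. Z. \textbf{264} (2010).

\bibitem{Weil} A. Weil, \emph{G\'en\'eralisation des fonctions ab\'eliennes}, J. Math. Pures Appl. \textbf{17} (1938).

\end{thebibliography}

\end{document}
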